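\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\PP}{\mathbf P}
\newcommand{\EE}{\mathbf E}
\newcommand{\II}{\mathrm I}

\begin{document}
\title[Local probabilities for arbitrary random walks]{Local probabilities for arbitrary random walks conditioned to stay positive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\{S_n\}$ be a random walk with an arbitrary step distribution, let $\tau_x=\min\{n\geq1:x+S_n\leq0\}$, and let $V,H$ be the ladder renewal functions. We prove that $\PP(\tau_x>n\,|\,x+S_n=y)$ equals $V(x)H(y)/n$ up to a relative error $C\sqrt\varepsilon\log(1/\varepsilon)$. The constant $C$ is absolute and $\varepsilon$ is an explicit small parameter. Both the range and the error term, including its logarithm, are best possible. We also extend the conditional Gnedenko and Stone theorems for normal deviations.
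\end{abstract}
\maketitle

\section{Introduction and main results}

Consider independent copies $X_1,X_2,\ldots$ of a real random variable $X$ with $\PP(X\neq0)>0$. Put $S_0:=0$, $S_n:=X_1+\dots+X_n$ and
\[
\tau_x:=\min\{n\geq1:x+S_n\leq0\},\qquad x\geq0 .
\]
We are interested in the local probabilities $\PP(x+S_n\in I;\tau_x>n)$. Vatutin and Wachtel \cite{VW} found their asymptotics for $x=0$ and \emph{asymptotically stable} walks, those for which $S_n/c_n$ converges to a strictly $\alpha$-stable law charging both half-lines. We show that their theorems on small deviations are special cases of an inequality valid for every step distribution, and we determine its optimal error term.

Let $\chi_i^+$ and $\chi_i^-$ be the successive increments, in absolute value, of the strict ascending and the weak descending ladder heights. They may be defective. Set
\[
H(y):=1+\sum_{l\geq1}\PP(\chi_1^++\dots+\chi_l^+<y),\qquad
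V(x):=1+\sum_{l\geq1}\PP(\chi_1^-+\dots+\chi_l^-<x).
\]
In place of a norming sequence we use the mean exit time
\[
\kappa(r):=\EE\min\{j\geq1:|S_j|\geq r\}.
\]
By a theorem of Pruitt \cite{Pru}, up to absolute constants,
\begin{equation}\label{pru}
1/\kappa(r)\asymp\EE\min(1,X^2/r^2)+r^{-1}\big|\EE[X;|X|\leq r]\big|.
\end{equation}
Given $n$, $x$ and a Borel set $I$, write
\begin{equation}\label{pQ}
p:=\PP(x+S_n\in I),\qquad Q:=\sup_z\PP(z+S_{[n/2]}\in I),\qquad\Lambda:=1+\log\frac Qp .
\end{equation}
The number $\Lambda\geq1$ measures how atypical the endpoint is.

\begin{theorem}\label{Main}
There are absolute constants $C,\varepsilon_0>0$ with the following property. Let $x\geq0$, $0<y\leq y'$, $I\subset[y,y']$ and $p>0$. If
\[
\varepsilon:=\frac{\Lambda\,\kappa(x\vee y')}{n}\leq\varepsilon_0,
\]
then
\[
\Big(1-C\sqrt\varepsilon\log\frac1\varepsilon\Big)\frac{V(x)H(y)}n
\leq\PP(\tau_x>n\,|\,x+S_n\in I)
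\leq\Big(1+C\sqrt\varepsilon\log\frac1\varepsilon\Big)\frac{V(x)H(y')}n .
\]
\end{theorem}

No moment, tail, aperiodicity or oscillation condition is imposed, and the law of $X$ may depend on $n$. When $H$ varies appreciably on $I$ one can use the following form.

\begin{corollary}\label{Int}
Under the conditions of Theorem \ref{Main},
\[
\big|n\PP(x+S_n\in I;\tau_x>n)-V(x)\EE[H(x+S_n);x+S_n\in I]\big|\leq C\varepsilon^{1/5}V(x)H(y')p .
\]
\end{corollary}

Suppose that the walk is asymptotically stable, $x+y=o(c_n)$, and $I$ is either a point $y$ of the lattice carrying $x+S_n$ or, in the non-lattice case, $[y,y+\Delta)$. The Gnedenko and Stone theorems give $\Lambda=O(1)$, so $\varepsilon\to0$. We thus recover the small deviation theorems of \cite{VW} and their extension to $x>0$ by Doney \cite{Don}. The latter, together with its version for densities by Caravenna and Chaumont \cite{CC}, is the closest earlier result. Walks attracted to the normal law had been treated in \cite{AD,Car,BJD}.

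Even in this setting Theorem \ref{Main} adds a rate. In the lattice case it gives, for every $\gamma<\alpha/2$,
\[
\PP(x+S_n=y;\tau_x>n)=\frac{V(x)H(y)}n\,\PP(x+S_n=y)\Big(1+O\Big(\Big(\frac{1+x+y}{c_n}\Big)^{\gamma}\Big)\Big).
\]
The error terms of Grama and Xiao \cite{GX} and the expansions of Tarasov \cite{Tar} have Gaussian leading terms and require more than two moments.

Since $\Lambda\leq1+\log(1/p)$, a crude lower bound for $p$ is enough to apply the theorem. For fixed $x$ and bounded $I$ it suffices that $p^{1/n}\to1$. If $X$ is integer-valued with a finite negative mean and $\PP(X=z)\geq z^{-K}$ for large $z$, the theorem covers $x+y=o(n/\log n)$. Walks with negative drift were studied in \cite{DVW} for fixed $x$ under local subexponentiality. We also recall that Addario-Berry and Reed \cite{ABR} obtained the ballot order $y/n$ for centered walks with finite variance, and showed that it may fail when the variance is infinite.

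Our second result shows that neither the error term nor the range can be improved. For $I=\{y\}$ put
\[
\mathcal R:=\frac{n\PP(\tau_x>n\,|\,x+S_n=y)}{V(x)H(y)} .
\]

\begin{theorem}\label{Sharp}
\begin{itemize}
\item[(a)] For all large even $n$ there are a four-point step distribution and $y>0$ such that, with $x=0$, we have $\kappa(y)=1$, $\Lambda\leq C$ and $|\mathcal R-1|\geq\log n/(3\sqrt n)$. Hence $\sqrt\varepsilon\log(1/\varepsilon)$ cannot be replaced by a function of smaller order.
\item[(b)] For all integers $2\leq y\leq\sqrt n$ with $n-y$ even there is a walk with steps $\pm1$ such that, with $x=0$, we have $\kappa(y)\leq Cy^2$, $\Lambda\leq Cn/y^2$ and $\mathcal R\geq4/3$. Hence $\varepsilon=O(1)$ does not imply $\mathcal R\to1$.
\item[(c)] There is a single symmetric distribution on $\mathbb Z$ such that $\kappa(x)/n\to0$ and $\mathcal R\to\infty$ along some sequence of $n$ and $x=y$. Hence $\Lambda$ cannot be omitted even for a fixed oscillating walk.
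\end{itemize}
\end{theorem}

We complement these results by a theorem on normal deviations. Let $\mu_j$ be Lebesgue measure if $X$ is non-lattice. If $X$ has maximal span $h$ and shift $a$, let $\mu_j$ be $h$ times the counting measure on $aj+h\mathbb Z$. Let $Y$ be a L\'evy process such that, for every $t>0$, $Y_t$ has an integrable characteristic function, and denote its density by $g_t$. We assume only the unconditional local limit theorem: as $n\to\infty$, possibly along a subsequence, $c_n\to\infty$ and, for all $\delta,\Delta>0$,
\begin{equation}\label{LLT}
c_n\PP(S_j\in J)=\mu_j(J)\,g_{j/n}\Big(\frac{z-jb_n/n}{c_n}\Big)+o(1)
\end{equation}
uniformly in $\delta n\leq j\leq n$, $z\in\mathbb R$ and intervals $J\subset[z,z+\Delta]$.

For a geometric variable $N\geq0$ with mean $m$, independent of the walk, put
\[
\pi_m(x):=\PP(\tau_x>N),\qquad\hat\pi_m(y):=\PP\big(\max_{0\leq j\leq N}S_j<y\big).
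\]
Take a Poisson process with intensity $t^{-1}e^{-t}g_t(w)\,dt\,dw$, and let $(T^\pm,M^\pm)$ be the sum of $(t,|w|)$ over its points with $\pm w>0$. Let $(T_u^\pm,M_u^\pm)$ have the law of this vector given $M^\pm<u$, and be $(0,0)$ if $u=0$. Taking the two vectors independent, define
\begin{equation}\label{Phi}
\Phi(u,v):=\EE\big[e^Tg_{1-T}(v-u+M_u^--M_v^+);T<1\big],\qquad T:=T_u^-+T_v^+ .
\end{equation}

\begin{theorem}\label{Normal}
Assume \eqref{LLT}, fix $\Delta>0$ and let $I=[y,y+\Delta)$. The following relations hold uniformly in $x\geq0$ and $y>0$. If $b_n=0$, then
\[
\frac{c_n\PP(x+S_n\in I;\tau_x>n)}{\pi_n(x)}
=\Phi\Big(\frac x{c_n},\frac y{c_n}\Big)\int_I\hat\pi_n(v)\,\mu_n(dv-x)+o(\hat\pi_n(y+\Delta)).
\]
If $b_n/c_n\to+\infty$, the left-hand side equals $\mu_n(I-x)\,g_1((y-x-b_n)/c_n)+o(1)$.
\end{theorem}

One of the two cases applies whenever $X$ is attracted to a stable law and $\PP(S_n>0)\to\rho\in(0,1]$. Then $\PP(\tau_0>n)$ is regularly varying with index $\rho-1$, so $\pi_n(0)\sim\Gamma(\rho)\PP(\tau_0>n)$. Taking $x=0$ gives the normal deviation theorems of \cite{VW}. It also covers, for $\rho>0$, the asymmetric Cauchy and the one-sided limits, which are excluded in \cite{VW,Don}.

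\section{Auxiliary results}

\subsection{Notation}
Unless stated otherwise, $c$ and $C$ denote positive absolute constants whose values may change. For $x\geq0$ and $0<y\leq\infty$ let $W:=(-x,y)$ and
\[
G_j=G_j(x,y):=\{S_i>-x\text{ for }1\leq i\leq j;\ S_j-S_i<y\text{ for }0\leq i<j\}.
\]
In particular, $G_0$ is the sure event. We write $A:=\{x+S_n\in I\}$. If $B$ is determined by at most $n/2$ of the steps $X_1,\dots,X_n$, then
\begin{equation}\label{free}
\PP(B\cap A)\leq Q\,\PP(B).
\end{equation}
The mean $m\geq1$ of $N$ is a real parameter. With $s:=m/(m+1)$ we have $\PP(N\geq j)=s^j$ and $e^{-1/m}\leq s\leq e^{-1/(2m)}$.

A \emph{configuration} $\omega$ is a finite multiset of points $(j,w)\in\{1,2,\ldots\}\times\mathbb R$. The sums of their coordinates are denoted by $L(\omega)$ and $\Sigma(\omega)$. Put $\varphi(\omega):=1$ if $\Sigma(\omega')\in W$ for every non-empty $\omega'\subset\omega$, and $\varphi(\omega):=0$ otherwise. On adding a point we have
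\begin{equation}\label{her}
\varphi(\omega+(j,w))\leq\varphi(\omega)\II\{w\in W\},
\end{equation}
and the left-hand side does not depend on $j$.

Finally, take a uniform permutation of $\{1,\dots,j\}$ independent of the walk. Let $\omega_j$ consist of the points $(|\mathcal C|,\sum_{i\in\mathcal C}X_i)$, where $\mathcal C$ runs over its cycles.

\subsection{Some facts from fluctuation theory}
We use the lemma of Spitzer and Bohnenblust \cite[Theorem 2.2]{Spi}. It says that if given real numbers are put in uniformly random order, then their largest partial sum, the empty one included, has the same law as the sum of the positive parts of their cycle sums under a uniform permutation.

\begin{lemma}\label{Cyc}
Given the unordered collection $X_1,\dots,X_j$ and all later steps, $\II\{G_j\}$ and $\varphi(\omega_j)$ have the same expectation, for all $x$ and $y$ simultaneously.
\end{lemma}

\begin{proof}
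Conditionally, $M:=-\min_{0\leq i\leq j}S_i$ is distributed as the sum $M'$ of the negative parts of the cycle sums. For $x>0$ it remains to note that
\[
G_j=\{M<x,\ S_j+M<y\},\qquad\varphi(\omega_j)=\II\{M'<x,\ S_j+M'<y\}.
\]
For $x=0$ both conditions require $S_j<y$. In addition, the first requires all partial sums to be positive and the second requires this of all cycle sums. Apply the equality $\PP(M=0)=\PP(M'=0)$ to the numbers $X_i-\delta$ and let $\delta\downarrow0$.
\end{proof}

The next lemma is a known form of the Wiener--Hopf factorization; compare \cite{AP}.

\begin{lemma}\label{Poi}
The configuration $\Pi:=\omega_N$ is a Poisson process with intensity $\nu(j,dw):=j^{-1}s^j\PP(S_j\in dw)$, and
\begin{equation}\label{WH}
\PP(G_N)=\EE\varphi(\Pi)=\pi_m(x)\hat\pi_m(y),\qquad\sum_{j\geq0}\PP(G_j)=V(x)H(y).
\end{equation}
\end{lemma}

\begin{proof}
By Cauchy's formula, the probability of having $d_j$ cycles of length $j$ for every $j$ is $(1-s)\prod_j(s^j/j)^{d_j}/d_j!$. Thus the cycle counts are independent Poisson variables, and the first claim follows.

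Let $\Pi^+$ and $\Pi^-$ be the independent parts of $\Pi$ with $w>0$ and $w\leq0$. Then $\varphi(\Pi)=\varphi(\Pi^-)\varphi(\Pi^+)$, where the first factor involves only $x$ and the second only $y$. Letting $y\to\infty$ gives $\EE\varphi(\Pi^-)=\pi_m(x)$. Letting $x\to\infty$ and reversing time gives $\EE\varphi(\Pi^+)=\hat\pi_m(y)$.

Splitting $G_j$ at the last minimum of the path, we obtain $\sum_j\PP(G_j)=V(x)\sum_{l\geq0}\PP(\tau_0>l,S_l<y)$. The last sum equals $H(y)$ by duality.
\end{proof}

For $x=0$, relation \eqref{id} below is the recursion of Eppel \cite{Epp} used in \cite{AD,VW}.

\begin{lemma}\label{Rec}
For $1\leq j\leq n$ and every Borel set $I$,
\begin{equation}\label{rec}
j\PP(G_j\cap A)\leq\sum_{i=0}^{j-1}\PP(G_i\cap\{S_j-S_i\in W\}\cap A).
\end{equation}
If $I\subset(0,\infty)$, then
\begin{equation}\label{id}
n\PP(A;\tau_x>n)=\sum_{i=0}^{n-1}\PP\big(G_i(x,x+S_n)\cap A\big).
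\end{equation}
\end{lemma}

\begin{proof}
The cycle containing $j$ has uniform length, and the remaining elements are permuted uniformly. Relabeling the steps, we see that $(\omega_j,S_n)$ has the law of $(\omega_i+(j-i,S_j-S_i),S_n)$ with $i$ uniform on $\{0,\dots,j-1\}$. Hence \eqref{rec} follows from \eqref{her} and Lemma \ref{Cyc}.

Now let $j=n$. The event $\{\tau_x>n\}=G_n(x,\infty)$ corresponds to the requirement that every non-empty part of $\omega_i+(n-i,S_n-S_i)$ have sum greater than $-x$. A part containing the added point has sum $S_n-\Sigma(\omega')$, where $\omega'\subset\omega_i$ is its complement. For such parts the requirement reads $\Sigma(\omega')<x+S_n$, which holds on $A$ if $\omega'$ is empty. So, on $A$, the whole requirement is $\varphi(\omega_i)=1$ with $y=x+S_n$. Lemma \ref{Cyc} gives \eqref{id}.
\end{proof}

\begin{lemma}\label{Crude}
Let $1\leq m\leq n$. Then $\PP(G_j)\leq C\PP(G_N)$ for all $j\geq m$. If $n/4<i\leq n$ and $B$ is determined by at most $n/4$ of the steps $X_{i+1},\dots,X_n$, then
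\begin{equation}\label{three}
\PP(G_i\cap B\cap A)\leq C\PP(G_N)\PP(B)Q .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{rec} with $I=\mathbb R$, we have $\PP(G_j)\leq j^{-1}\sum_{i<j}\PP(G_i)$ for every $j\geq1$. Hence these averages do not increase. For $j\geq m$ they are at most $m^{-1}\sum_{i<m}\PP(G_i)\leq C\PP(G_N)$.

For \eqref{three} we split the path as in \cite{ABR}. Let $l:=[n/8]$. On $G_i$ we have $\tau_x>l$ and $\max_{j\leq l}(S_i-S_{i-j})<y$. These two events involve disjoint groups of $l$ steps. Since $\PP(N\leq l)\geq c$, their probabilities are at most $C\pi_m(x)$ and $C\hat\pi_m(y)$. Now use \eqref{free} and \eqref{WH}.
\end{proof}

\subsection{Upper estimates for occupation times}
From here on $y<\infty$, $r:=x\vee y$ and $k:=\kappa(r)$.

\begin{lemma}\label{LO}
Suppose that at least $D/100$ of the real numbers $\xi_1,\dots,\xi_D$ satisfy $|\xi_i|\geq r/3$. Let $Z_d$ be the sum of $d$ of them sampled without replacement. Then, for all $z$ and $0\leq d_0\leq D$,
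\[
\sum_{d=0}^{d_0}\PP(z+Z_d\in W)\leq C\sqrt{d_0+1}.
\]
\end{lemma}

\begin{proof}
Write $\mathcal Q(\xi,t):=\sup_v\PP(v\leq\xi\leq v+t)$. The Kolmogorov--Rogozin inequality \cite[Chapter III]{Pet} states that, for independent $Y_i$ and $0<t\leq t'$,
\[
\mathcal Q\Big(\sum Y_i,t'\Big)\leq C\frac{t'}t\Big(\sum(1-\mathcal Q(Y_i,t))\Big)^{-1/2}.
\]
Retain each $\xi_i$ independently with probability $u$, and take $t=r/4$, $t'=2r$. This gives
\[
\sum_{d=0}^D\binom Ddu^d(1-u)^{D-d}\,\PP(z+Z_d\in W)\leq\frac C{\sqrt{Du(1-u)}} .
\]
Integrate over $0<u<u_0:=\min\{1,2(d_0+1)/(D+2)\}$. The right-hand side contributes at most $C\sqrt{u_0/D}$. The $d$th weight is $(D+1)^{-1}$ times a beta density with mean $(d+1)/(D+2)$. For $d\leq d_0$ its integral is therefore at least $1/(2D+2)$, by Markov's inequality.
\end{proof}

\begin{lemma}\label{Occ}
For every integer $n'\geq16k$ there is an event $B$, determined by the first $[n'/4]$ steps, with $\PP(B)\leq e^{-cn'/k}$ and such that
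\begin{equation}\label{occ}
\sum_{1\leq l\leq J}\PP(\{z+S_l\in W\}\cap A')\leq C\sqrt{kJ}\,\PP(A')+J\PP(A'\cap B)
\end{equation}
for all $z$, all $1\leq J\leq n'$ and all events $A'$ determined by $S_{n'}$. Moreover,
\begin{equation}\label{occ0}
\sup_z\sum_{0\leq l\leq J}\PP(z+S_l\in W)\leq C\sqrt{kJ},\qquad J\geq1 .
\end{equation}
\end{lemma}

\begin{proof}
By the inequalities of Markov and Etemadi,
\[
\tfrac12\leq\PP\big(\max_{j\leq2k}|S_j|\geq r\big)\leq3\max_{j\leq2k}\PP(|S_j|\geq r/3).
\]
Choose $\ell\leq2k$ with $\PP(|S_\ell|\geq r/3)\geq1/6$. Let $\xi_1,\dots,\xi_D$ be the sums over the first $D:=[n'/\ell]-1$ blocks of $\ell$ steps, and put $D':=[n'/(4\ell)]\geq n'/(8\ell)$. Let $B$ be the event that fewer than $D'/12$ of $\xi_1,\dots,\xi_{D'}$ satisfy $|\xi_i|\geq r/3$. Then $\PP(B)\leq e^{-cD'}\leq e^{-cn'/k}$, and outside $B$ Lemma \ref{LO} applies.

We may assume $J\geq k$, since otherwise \eqref{occ} is trivial. Let $l=d\ell+i$ with $0\leq i<\ell$ and $d\leq D$. The last $i$ steps lie outside the blocks, so $(S_l,S_{n'})$ has the law of $(Z_d+S_{n'}-S_{n'-i},S_{n'})$. Make this replacement and condition on the walk. On $B$ the sum of the conditional probabilities is at most $J$. Outside $B$ we apply Lemma \ref{LO} for each $i$ and get the bound $C\ell\sqrt{J/\ell+1}\leq C\sqrt{kJ}$. At most $\ell\leq2\sqrt{kJ}$ values of $l\leq n'$ are not of the above form. This proves \eqref{occ}. Taking for $A'$ the sure event and letting $n'\to\infty$, we obtain \eqref{occ0}.
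\end{proof}

\section{Probabilities of small deviations: Proof of Theorem \ref{Main}}

In view of \eqref{id} and \eqref{WH}, we have to show that the events $G_j$ are, in total, almost independent of $A$. In the three lemmas of this section $I$ is an arbitrary Borel set, and we assume
\[
\lambda:=n/m\geq32,\qquad\theta:=\sqrt{k/m}\leq1 .
\]
Put $\eta:=\theta\log(e/\theta)$, so that $\theta\leq\eta\leq1$.

\subsection{Replacing one cycle by an independent copy}
We average over disjoint blocks in the manner of Hoeffding \cite{Hoe}. The idea that exchangeability spreads the cost of a conditioning over many blocks is familiar from Csisz\'ar \cite{Cs}.

\begin{lemma}\label{One}
Let $n'\geq3n/4$ and $A':=\{z+S_{n'}\in I\}$. For every measurable $\psi$ with $0\leq\psi\leq\II_W$,
\[
\Big|\sum_{1\leq j\leq n/8}\frac{s^j}j\operatorname{Cov}\big(\psi(S_j),\II\{A'\}\big)\Big|\leq C\eta\big(\PP(A')+e^{-\lambda}Q\big).
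\]
\end{lemma}

\begin{proof}
Fix $J\in\{1,2,4,\ldots\}$ with $J\leq n/8$. Let $\Psi$ be the sum of $j^{-1}s^j\psi(S_j)$ over $J\leq j<2J$, $j\leq n/8$. Expanding $\Psi^l$, ordering the times and using the Markov property with \eqref{occ0}, we find
\[
\EE\Psi^l\leq l!\,\sigma^l\quad(l\geq1),\qquad\sigma:=Cs^J\min(1,\sqrt{k/J}).
\]
Evaluate $\Psi$ on each of the first $d:=[n/(8J)]$ blocks of $2J$ steps. Let $Z$ be the average of these independent copies minus $\EE\Psi$. Bernstein's inequality \cite[Theorem 2.10]{BLM} gives $\PP(|Z|>C\sigma(\sqrt{t/d}+t/d))\leq2e^{-t}$ for $t>0$. Since $\lambda/d\leq16J/m$, integration yields
\[
\|Z\|_\lambda:=(\EE|Z|^\lambda)^{1/\lambda}\leq C\sigma\big(\sqrt{J/m}+J/m\big).
\]

By exchangeability, $\operatorname{Cov}(\Psi,\II\{A'\})=\EE[Z;A']$. At least $n/2$ of the first $n'$ steps are not involved in $Z$, so $\EE[|Z|^\lambda;A']\leq Q\EE|Z|^\lambda$. By H\"older's inequality,
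\[
|\EE[Z;A']|\leq\PP(A')^{1-1/\lambda}Q^{1/\lambda}\|Z\|_\lambda\leq e\big(\PP(A')+e^{-\lambda}Q\big)\|Z\|_\lambda .
\]
It remains to sum $e^{-J/(2m)}\min(1,\sqrt{k/J})(\sqrt{J/m}+J/m)$ over dyadic $J$. The ranges $J\leq k$ and $J>m$ contribute at most $C\theta$. Each $J\in(k,m]$ contributes at most $2\theta$. The total is at most $C\eta$.
\end{proof}

\subsection{Replacing all cycles}
Put $\zeta(l):=\min\{1,(2-8l/n)^+\}$.

\begin{lemma}\label{All}
We have
\[
\big|\EE[\zeta(N);G_N\cap A]-p\,\PP(G_N)\big|\leq C\eta\big(p+e^{-\lambda/32}Q\big)\PP(G_N).
\]
\end{lemma}

\begin{proof}
For $L(\omega)\leq n/2$ set
\[
q(\omega):=\PP(x+\Sigma(\omega)+S_{n-L(\omega)}\in I)\leq Q .
\]
Let $f(\omega):=\zeta(L(\omega))q(\omega)$, with $f(\omega)=0$ whenever $L(\omega)\geq n/4$. Obtain $\Pi_t$ by retaining each point of $\Pi$ with probability $t$, and put $F(t):=\EE[\varphi(\Pi)f(\Pi_t)]$. By Lemma \ref{Cyc},
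\[
F(0)=p\,\PP(G_N),\qquad F(1)=\EE[\zeta(N);G_N\cap A].
\]
The measure $\nu$ is finite and $f$ is bounded. Differentiate conditionally on $\Pi$ and apply the Mecke formula $\EE\sum_{u\in\Pi}\phi(u,\Pi)=\int\EE\phi(u,\Pi+u)\nu(du)$, see \cite[Theorem 4.1]{LP}. This gives
\[
F'(t)=\EE\int\varphi(\Pi+u)\big(f(\Pi_t+u)-f(\Pi_t)\big)\nu(du).
\]
The integrand vanishes unless $l:=L(\Pi_t)<n/4$. In that case, for $u=(j,w)$,
\[
f(\Pi_t+u)-f(\Pi_t)=\zeta(l)\big(q(\Pi_t+u)-q(\Pi_t)\big)\II\{j\leq n/8\}+R,
\]
where $|R|\leq8Qjn^{-1}\II\{l+j>n/8\}$.

To the first term apply Lemma \ref{One} with $n'=n-l$, $z=x+\Sigma(\Pi_t)$ and $\psi(w)=\varphi(\Pi+(j,w))$. By \eqref{her}, $\psi\leq\II_W$, and $\psi=0$ if $\varphi(\Pi)=0$. Hence this term contributes at most $C\eta(F(t)+e^{-\lambda}Q\PP(G_N))$ in absolute value.

Since $l\leq N$, we have $\II\{l+j>n/8\}\leq e^{-\lambda/32}e^{(N+j)/(4m)}$. Thus the contribution of $R$ is at most
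\[
\frac{8Q}ne^{-\lambda/32}\,\EE\big[e^{N/(4m)};G_N\big]\sum_{j\geq1}e^{-j/(4m)}\PP(S_j\in W).
\]
The expectation is at most $C\PP(G_N)$ by Lemma \ref{Crude}. The sum is at most $C\sqrt{km}\leq C\theta n$ by \eqref{occ0}. Therefore
\[
|F'(t)|\leq C\eta\big(F(t)+e^{-\lambda/32}Q\PP(G_N)\big),
\]
and Gronwall's inequality completes the proof.
\end{proof}

\subsection{Removing the geometric weights}
We abbreviate
\[
U:=V(x)H(y),\qquad\gamma_j:=\PP(G_j\cap A),\qquad\mathcal T:=\sum_{j<n}\gamma_j .
\]

\begin{lemma}\label{Lin}
There is an absolute constant $\theta_0>0$ such that, for $\theta\leq\theta_0$,
\[
|\mathcal T-pU|\leq C\eta\big(p+e^{-c\lambda}Q\big)U .
\]
\end{lemma}

\begin{proof}
By \eqref{rec} with $I=\mathbb R$, \eqref{WH} and \eqref{occ0},
\begin{equation}\label{tail0}
0\leq U-(m+1)\PP(G_N)\leq\sum_j\min\Big(1,\frac jm\Big)\PP(G_j)
\leq U\sum_{l\geq1}\frac{\PP(S_l\in W)}{l\vee m}\leq C\theta U .
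\end{equation}
We need a similar bound on the event $A$. Again by \eqref{rec},
\[
\sum_{j<n}\min\Big(1,\frac jm\Big)\gamma_j\leq\sum_{i<n}R_i,\qquad
R_i:=\sum_{l=1}^{n-i}\frac{\PP(G_i\cap\{S_{i+l}-S_i\in W\}\cap A)}{(i+l)\vee m}.
\]
If $n-i<\theta n/2$, then $i>n/2$ and $R_i\leq\theta\gamma_i$.

Otherwise $n':=n-i$ satisfies $n'/k\geq\lambda/(2\theta)\geq16$. Condition on the first $i$ steps and apply \eqref{occ} to the remaining ones, separately in the ranges $l\leq m$ and $2^{d-1}m<l\leq2^dm$, $d\geq1$. At most $C\log\lambda$ of these ranges are non-empty. We obtain
\[
R_i\leq C\theta\gamma_i+C(\log\lambda)\,\PP(G_i\cap B_i\cap A),
\]
where $B_i$ is determined by at most $n/4$ steps after time $i$, and $\PP(B_i)\leq e^{-c\lambda/\theta}$.

To the last probability apply \eqref{free} if $i\leq n/4$, and \eqref{three} if $i>n/4$. Since $\sum_i\PP(G_i)=U$ and $n\PP(G_N)\leq\lambda U$, these terms add up to at most
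\[
C\lambda(\log\lambda)e^{-c\lambda/\theta}QU\leq C\theta e^{-c'\lambda}QU .
\]
Consequently,
\begin{equation}\label{tail}
\sum_{j<n}\min(1,j/m)\gamma_j\leq C\theta\big(\mathcal T+e^{-c\lambda}QU\big).
\end{equation}

Now put
\[
\mathcal T':=\sum_js^j\zeta(j)\gamma_j=(m+1)\EE[\zeta(N);G_N\cap A].
\]
Lemma \ref{All} and \eqref{tail0} give $|\mathcal T'-pU|\leq C\eta(p+e^{-c\lambda}Q)U$. Since $0\leq1-s^j\zeta(j)\leq2\min(1,j/m)$, inequality \eqref{tail} gives
\[
0\leq\mathcal T-\mathcal T'\leq C\theta\big(\mathcal T+e^{-c\lambda}QU\big).
\]
The claim follows once $C\theta_0\leq1/2$.
\end{proof}

\subsection{Proofs of Theorem \ref{Main} and Corollary \ref{Int}}
Take $\lambda:=K\Lambda$ and $m:=n/\lambda$, where the absolute constant $K\geq32$ is so large that $e^{-c\lambda}Q\leq p$. For both $y$ and $y'$ we have $\theta^2\leq K\varepsilon$. If $\varepsilon_0$ is small, then $m\geq1$, $\theta\leq\theta_0$ and $\eta\leq C\sqrt\varepsilon\log(1/\varepsilon)$. On $A$,
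\[
G_i(x,y)\subset G_i(x,x+S_n)\subset G_i(x,y').
\]
Theorem \ref{Main} now follows from \eqref{id} and Lemma \ref{Lin}.

For the corollary keep the same $\lambda$, put $M:=\lceil\varepsilon^{-1/4}\rceil$, and split $I$ into the sets
\[
I_l:=\{v\in I:\ l-1<MH(v)/H(y')\leq l\},\qquad1\leq l\leq M .
\]
For a compact $I'\subset I_l$, use \eqref{id} and Lemma \ref{Lin} with $\min I'$ and $\max I'$ in place of $y$. Passing to a subset of $I$ does not increase $Q$. Hence the difference in Corollary \ref{Int}, written for $I'$, is at most
\[
V(x)H(y')\big(M^{-1}\PP(x+S_n\in I')+Cp\sqrt\varepsilon\log(1/\varepsilon)\big).
\]
By inner regularity the same holds for $I_l$. Summation over $l$ finishes the proof.

\section{Proof of Theorem \ref{Sharp}}

\subsection{The logarithm}
Let $X=\xi+\xi'/(4n)$, where $\xi$ and $\xi'$ are independent signs with $\EE\xi=0$ and $\EE\xi'=\beta$. We compare $\beta=0$ with $\beta=K/\sqrt n$, where $K\geq1$ will be fixed below. Write $S_j=Z_j+Z'_j/(4n)$ for the corresponding decomposition of the walk. Let $M\in[\sqrt n,\sqrt n+2)$ be even and $y:=M/(4n)$.

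Clearly $\kappa(y)=1$ and $\{S_n=y\}=\{Z_n=0,Z'_n=M\}$. The conditional law of the path given this event does not depend on $\beta$. By the de Moivre--Laplace theorem, $p\geq c(K)/n$ and $Q\leq C/n$. Thus $\Lambda$ is bounded for both values of $\beta$. We show that the renewal functions $H_0$ and $H_\beta$ differ at $y$.

Letting $m\to\infty$ in Lemma \ref{Poi} with $x=0$, we get
\[
H(y)=\sum_{d\geq0}\frac1{d!}\int\varphi\,d\nu_\infty^{\otimes d},\qquad\nu_\infty(j,dw):=j^{-1}\PP(S_j\in dw).
\]
The restriction $\nu'$ of $\nu_\infty$ to $\{j\leq n,\ 0<w<1/2\}$ has mass
\[
h_\beta:=\sum_{j\leq n}j^{-1}\PP(Z_j=0)\PP_\beta(Z_j'>0).
\]
By \eqref{occ0}, the set $\{j>n,\ w\in W\}$ has $\nu_\infty$-mass at most $C/\sqrt n$. Hence
\[
\log H_0(y)\leq h_0+C/\sqrt n .
\]
On the other hand, $H_\beta(y)\geq e^{h_\beta}\PP(\Sigma(\Pi')<y)$, where $\Pi'$ is Poisson with intensity $\nu'$. By Markov's inequality,
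\[
\PP(\Sigma(\Pi')\geq y)\leq\frac CM\sum_{j\leq n}j^{-3/2}(\sqrt j+\beta j)\leq C\,\frac{\log n+K}{\sqrt n}.
\]

For even $j$ we have $\frac d{dt}\PP_t(Z_j'>0)=\frac j2\PP_t(Z'_{j-1}=1)$. This is non-negative, and it is at least $c\sqrt j$ when $0\leq t\leq\beta\leq1/2$ and $j\leq\beta^{-2}$. Therefore, for large $n$,
\[
h_\beta-h_0\geq c\beta\sum_{j\leq\beta^{-2},\ j\text{ even}}\frac1j\geq cK\frac{\log n}{\sqrt n}.
\]
Fixing $K$ large enough, we obtain $H_\beta(y)/H_0(y)\geq1+\log n/\sqrt n$ for all large even $n$. The numerator of $\mathcal R$ is the same for the two walks, so one of them satisfies (a).

\subsection{The range}
Let $X=\pm1$ with $\PP(X=1)/\PP(X=-1)=\varrho:=1-1/y$. Bertrand's ballot theorem gives $n\PP(\tau_0>n\,|\,S_n=y)=y$, whereas
\[
H(y)=\sum_{l=0}^{y-1}\varrho^l=y(1-\varrho^y)\leq3y/4 .
\]
Further, $\kappa(y)\leq Cy^2$ by \eqref{pru}, $Q\leq C/\sqrt n$, and
\[
p=\binom n{(n+y)/2}2^{-n}\big(1-(2y-1)^{-2}\big)^{n/2}\varrho^{y/2}\geq\frac c{\sqrt n}e^{-Cn/y^2}.
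\]
This proves (b).

\subsection{A fixed symmetric walk}
Put $M_0:=1$, $n_l:=4^l$, $x_l:=2n_lM_{l-1}$ and $M_l:=\max(2x_l,4^{n_l})$. Let $\PP(X=0)=1/2$. For each $l\geq1$ spread the mass $2^{-l-1}$ uniformly over the integers $z$ with $M_l\leq|z|<2M_l$. Take $n=n_l$ and $x=y=x_l$.

We have $\PP(S_n=0)\geq2^{-n}$. Conditioning on all steps but one gives
\[
\PP\big(S_n=0,\ \max_{i\leq n}|X_i|\geq M_l\big)\leq n/M_l\leq n4^{-n}.
\]
If there is no such step, then $|S_j|<x$ for all $j\leq n$. Hence $\PP(\tau_x>n\,|\,S_n=0)\to1$.

A step of modulus at least $M_l$ forces an exit from $(-x,x)$, so $\kappa(x)\leq2^l=\sqrt n$. Inequality \eqref{tail0} does not involve $n$. Using it with $m$ a large multiple of $\kappa(x)$, we get $V(x)H(x)\leq2(m+1)\leq C\sqrt n$. Thus $\mathcal R\to\infty$, and (c) is proved.

\section{Probabilities of normal deviations: Proof of Theorem \ref{Normal}}

In this section $m=n$, and constants may depend on $\Delta$ and on the data in \eqref{LLT}. Put $\tilde S_j:=S_j-jb_n/n$. By \eqref{LLT}, $Q\leq C/c_n$ and $\tilde S_n/c_n\Rightarrow Y_1$. Hence $\tilde S_j/c_n\Rightarrow Y_t$ when $j/n\to t>0$.

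Let $\tilde X:=\tilde S_1/c_n$. The criteria for convergence to an infinitely divisible law show that $n\EE\min(1,\tilde X^2)$ and $n\EE[\tilde X;|\tilde X|\leq1]$ are bounded. By truncation, $\EE\min(1,|\tilde S_j|/c_n)\leq C\sqrt{j/n}$. Thus, for $0<\delta<1$,
\begin{equation}\label{short}
\sum_{j\leq\delta n}j^{-1}\EE\min\big(1,\,j/n+|\tilde S_j|/c_n\big)\leq C\sqrt\delta .
\end{equation}
Also, the Mecke formula and \eqref{her} give, for $f\geq0$ and $y\leq\infty$,
\begin{equation}\label{dom}
\EE\Big[\sum_{u\in\Pi}f(u)\,\Big|\,\varphi(\Pi)=1\Big]\leq\int_{\{w\in W\}}f\,d\nu .
\end{equation}

Fix $\delta\in(0,1/2)$ and multiply \eqref{id} by $c_n/(n\pi_n(x))$. By \eqref{three}, the terms with $i>(1-\delta)n$ contribute at most
\begin{equation}\label{end}
C\delta\,\hat\pi_n(y+\Delta).
\end{equation}
For the other terms condition on the first $i$ steps. On $\{\tau_x>i\}$ the event in \eqref{id} then requires $x+S_n$ to lie in the interval $I\cap(S_i-\min_{l\leq i}S_l,\infty)$, so \eqref{LLT} applies. On $[\delta,1]\times\mathbb R$ the function $g_t(w)$ is uniformly continuous and vanishes at infinity. Hence these terms add up to
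\begin{equation}\label{bulk}
\int_I\hat\pi_n(v)\Phi_{n,\delta}(x,v)\,\mu_n(dv-x)+o(\hat\pi_n(y+\Delta)),
\end{equation}
uniformly in $x$ and $y$, where
\[
\Phi_{n,\delta}(x,v):=\EE\Big[e^{N/n}g_{1-N/n}\Big(\frac{v-x-b_n-\tilde S_N}{c_n}\Big);N\leq(1-\delta)n\,\Big|\,G_N(x,v)\Big].
\]
Let $(T_n^\pm,\Sigma_n^\pm)$ be the sum of $(j/n,(w-jb_n/n)/c_n)$ over $\Pi^\pm$. By Lemma \ref{Cyc}, in this expectation we may replace $(N/n,\tilde S_N/c_n)$ by $(T_n^-+T_n^+,\Sigma_n^-+\Sigma_n^+)$ and the condition by $\varphi(\Pi^-)\varphi(\Pi^+)=1$.

\subsection{The case $b_n=0$}
The exponential formula for Poisson sums and \eqref{short} show that $(T_n^\pm,\pm\Sigma_n^\pm)\Rightarrow(T^\pm,M^\pm)$, and that the limits are finite. As sums over a Poisson process with absolutely continuous intensity, $T^\pm$ and $M^\pm$ have no positive atoms, and $\PP(M^\pm<u)>0$ for $u>0$.

Let $x/c_n\to u\in[0,\infty]$. Then the law of $(T_n^-,-\Sigma_n^-)$ given $\varphi(\Pi^-)=1$ converges to that of $(T_u^-,M_u^-)$. For $u>0$ this is immediate from the preceding paragraph. For $u=0$ we have $|\Sigma_n^-|\leq x/c_n$ under the condition. Moreover, by \eqref{dom}, the conditional mean of $T_n^-$ is at most $n^{-1}\sum_js^j\PP(-x<S_j\leq0)$, which tends to zero. The same arguments show that the law of $(T_u^-,M_u^-)$ is continuous in $u\in[0,\infty]$, and they apply equally to $\Pi^+$.

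Define $\Phi_\delta$ by \eqref{Phi} with $T\leq1-\delta$ in place of $T<1$. Consider any sequence along which $x/c_n$, $y/c_n$ and $(y-x)/c_n$ converge in the extended real line, and let $v\in I$. By what we have just shown, $\Phi_{n,\delta}(x,v)$ and $\Phi_\delta(x/c_n,y/c_n)$ have the same limit. Their difference therefore tends to zero uniformly.

Finally, compare \eqref{bulk} for $\delta'<\delta$, taking $x=uc_n$, $y=vc_n$ with $v>0$, and $\Delta=h$ in the lattice case. By \eqref{end}, $\Phi_{\delta'}(u,v)-\Phi_\delta(u,v)\leq C\delta$. Hence $0\leq\Phi-\Phi_\delta\leq C\delta$, and the first statement follows on letting $\delta\to0$.

\subsection{The case $b_n/c_n\to+\infty$}
Now $\PP(S_j\leq0)\to0$ when $j/n\to t>0$. By \eqref{short} and \eqref{dom}, $(T_n^-,\Sigma_n^-)\to(0,0)$ in probability, with or without the condition $\varphi(\Pi^-)=1$. Consequently $(T_n^+,\Sigma_n^+)\Rightarrow(T,Y_T)$, where $T$ is standard exponential and independent of $Y$.

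Put $z:=(v-x-b_n)/c_n$. The event $\{\varphi(\Pi^+)=1\}$ is $\{b_nT_n^++c_n\Sigma_n^+<v\}$. If $z$ stays bounded, then $v\geq b_n-O(c_n)$, so the probability that this event fails while $T_n^+\leq1-\delta$ tends to zero. Hence
\[
\hat\pi_n(v)\Phi_{n,\delta}(x,v)=\int_0^{1-\delta}\EE g_{1-t}(z-Y_t)\,dt+o(1)=(1-\delta)g_1(z)+o(1).
\]
If $|z|\to\infty$, both sides tend to zero. The relation is thus uniform in $x$ and $v$. Substituting it into \eqref{bulk}, using \eqref{end} and letting $\delta\to0$, we obtain the second statement.

\section{Discussion and concluding remarks}

The proof of Theorem \ref{Main} involves two time scales. The walk needs about $\kappa(x\vee y)$ steps to leave the neighborhood of its endpoints, while the conditioning is hardly felt by blocks much shorter than $n/\Lambda$. The parameter $\varepsilon$ is the ratio of these scales. In Lemma \ref{One} each dyadic scale between them produces an error of order $\sqrt\varepsilon$. By analogy with the Berry--Esseen inequality one might expect the total error to be $O(\sqrt\varepsilon)$ as well. Theorem \ref{Sharp}(a) disproves this: there the errors of all the scales have the same sign.

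The optimality in Theorem \ref{Sharp} refers to statements valid for all step distributions. For a particular walk the range may be wider and the error smaller, as the simple symmetric walk shows. Theorem \ref{Normal} is qualitative, and we do not claim a rate in the zone of normal deviations.

\end{document}
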